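\documentclass[journal]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{A Short Proof that Certifying the Restricted Isometry Property is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deciding whether a matrix has the restricted isometry property (RIP) is known to be $\NP$-hard.
We give a short proof: the identity plus a small multiple of a graph's adjacency matrix (with loops) is RIP precisely when the graph has no clique of a given size.
Apart from the hardness of the clique problem, the proof needs only the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Compressed sensing recovers a sparse vector from a small number of linear measurements.
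Many of its guarantees~\cite{CandesT:05,Candes:08} assume that the sensing matrix nearly preserves the length of every sparse vector:

\begin{defn}
\label{defn.rip}
A matrix $\Phi$ has the $(K,\delta)$-\textit{restricted isometry property (RIP)} if
\begin{equation*}
(1-\delta)\|x\|^2
\leq\|\Phi x\|^2
\leq(1+\delta)\|x\|^2
\end{equation*}
whenever $x$ is $K$-sparse, that is, has no more than $K$ nonzero entries.
\end{defn}

Suitable random matrices have this property with high probability, and having drawn one, we would like to confirm that the draw was good.
This leads to the following question:

\begin{prob}
\label{prob.rip}
For a rational matrix $\Phi$, a positive integer $K$ and a rational $\delta\in(0,1)$, decide whether $\Phi$ is $(K,\delta)$-RIP.
\end{prob}

Bandeira, Dobriban, Mixon and Sawin~\cite{BandeiraDMS:13} proved that Problem~\ref{prob.rip} is $\NP$-hard, as did Tillmann and Pfetsch~\cite{TillmannP:14} in independent work.
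The argument in~\cite{BandeiraDMS:13} has two stages.
It first quotes the hardness of detecting $K$ linearly dependent columns in an integer matrix, which rests on constructions with Vandermonde blocks~\cite{Khachiyan:95,TillmannP:14}.
It then uses determinants and bit-length estimates to bound the least singular value of independent columns away from zero.
Here we replace both stages with a single reduction from the clique problem, in which the matrix is given by a one-line formula.

The next section fixes our terminology and discusses the closest earlier reductions, and the proof is in Section~\ref{sec.main}.

\section{A brief review of hardness and cliques}

As in~\cite{BandeiraDMS:13}, one problem \textit{reduces} to another if it can be solved in polynomial time with an oracle for the other, and a problem is $\NP$-\textit{hard} if all of $\NP$ reduces to it.
Such a problem has no polynomial-time algorithm unless $\mathsf{P}=\NP$.
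Because reductions compose, it is enough to reduce from one problem already known to be $\NP$-hard.
Ours is the clique problem:

\begin{prob}
\label{prob.clique}
For a simple graph $G$ on the vertices $\{1,\ldots,N\}$ and an integer $K$ with $2\leq K\leq N$, decide whether $G$ has a $K$-clique, that is, $K$ pairwise adjacent vertices.
\end{prob}

Karp~\cite{Karp:72} proved that Problem~\ref{prob.clique} is $\NP$-complete, and this is the only result we import.

Cliques have been linked to RIP before.
Koiran and Zouzias~\cite{KoiranZ:11,KoiranZ:14} took $\Phi$ to be a Cholesky factor of the identity plus a multiple of a signed adjacency matrix, and obtained hardness under average-case assumptions on dense subgraphs and hidden cliques.
Closest to our proof is a second reduction of Tillmann and Pfetsch~\cite[Theorem~4 and Corollary~6]{TillmannP:14}, which shows that computing the best $\delta$ is strongly $\NP$-hard.
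Starting from the adjacency matrix $A$ of $G$, they factor $A+N^2I$, approximate the factor by a rational matrix, and compare the rounding error with an eigenvalue gap between complete and incomplete graphs.
Magdon-Ismail~\cite{MagdonIsmail:17} uses the same gap for sparse principal component analysis.
By a different and longer route, based on the PCP theorem, Weed~\cite{Weed:18} proved the stronger result that even approximate certification is $\NP$-hard.

From these works we borrow the idea that the quadratic form of an adjacency matrix detects cliques on sparse vectors.
Our simplification is that nothing has to be factored.
For a symmetric matrix $B$ and small $\varepsilon$, the matrix $I+\varepsilon B$ is already a square root of $I+2\varepsilon B$ up to an error of order $\varepsilon^2$, so it can serve as $\Phi$ itself.
Also, once ones are placed on the diagonal of the adjacency matrix, the standard Frobenius norm bound supplies the gap, and no eigenvalue has to be computed.

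\section{Main result}
\label{sec.main}

\begin{thm}[\cite{BandeiraDMS:13,TillmannP:14}]
\label{thm.rip}
Problem~\ref{prob.rip} is $\NP$-hard.
\end{thm}

\begin{proof}
Let $(G,K)$ be an instance of Problem~\ref{prob.clique}.
Define the symmetric $N\times N$ matrix $B$ by $B_{ij}=1$ if $i$ and $j$ are equal or adjacent, and $B_{ij}=0$ otherwise.
Put
\begin{equation*}
\Phi:=I+\frac{1}{N^3}B,
\qquad
\delta:=\frac{2K}{N^3}\in(0,1).
\end{equation*}
Both can be written down in polynomial time, so it suffices to prove that
\begin{equation*}
\begin{array}{rlcl}
\mbox{(i)} & \mbox{$G$ has a $K$-clique} & \Rightarrow & \mbox{$\Phi$ is not $(K,\delta)$-RIP},\\
\mbox{(ii)} & \mbox{$G$ has no $K$-clique} & \Rightarrow & \mbox{$\Phi$ is $(K,\delta)$-RIP}.
\end{array}
\end{equation*}
For a unit vector $x$, expanding the square gives
\begin{equation}
\label{eq.expand}
N^3\big(\|\Phi x\|^2-1\big)=2x^*Bx+\frac{\|Bx\|^2}{N^3}.
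\end{equation}
By homogeneity, $\Phi$ is $(K,\delta)$-RIP exactly when \eqref{eq.expand} has absolute value at most $2K$ for every $K$-sparse unit vector $x$.

For (i), let $x$ equal $1/\sqrt{K}$ on a $K$-clique and $0$ elsewhere.
Then $x^*Bx=K$.
In particular $Bx\neq0$, so \eqref{eq.expand} exceeds $2K$.

For (ii), let $x$ be a unit vector supported in a set $\mathcal{K}$ of $K$ vertices.
Two of these vertices are nonadjacent, so at least two of the $K^2$ entries $B_{ij}$ with $i,j\in\mathcal{K}$ are zero.
By Cauchy--Schwarz,
\begin{align*}
|x^*Bx|^2
&\leq\Big(\sum_{i,j\in\mathcal{K}}B_{ij}^2\Big)\Big(\sum_{i,j\in\mathcal{K}}|x_i|^2|x_j|^2\Big)\\
&\leq K^2-2
\leq\Big(K-\frac{1}{K}\Big)^2,
\end{align*}
and by Cauchy--Schwarz in each row, $\|Bx\|^2\leq N^2$.
Since $K\leq N$, the absolute value of \eqref{eq.expand} is therefore at most
\begin{equation}
\label{eq.slack}
2K-\frac{2}{K}+\frac{1}{N}\leq 2K-\frac{1}{N},
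\end{equation}
which proves (ii).
\end{proof}

The proof is the same whether $x$ is real or complex.
It makes one query and negates the answer, so Problem~\ref{prob.rip} is $\coNP$-hard under many-one reductions.
No numerator or denominator in the query exceeds $N^3+1$, so it also recovers the strong hardness found in~\cite{TillmannP:14}.

The instances above are square and have small $\delta$.
Although Theorem~\ref{thm.rip} does not require it, we close by noting that both features can be removed, as they can in~\cite{Weed:18}.

\textit{A prescribed constant.}
Fix a rational $\delta'\in(0,1)$, and add isolated vertices to $G$ until $\delta\leq\delta'$.
Put $r=\sqrt{(1+\delta')/(1+\delta)}\geq1$, and round $r$ up to a multiple $s$ of $1/(6N^4)$, so that $r^2\leq s^2\leq r^2(1+\frac{1}{2N^4})$.
The vector in (i) then has $\|s\Phi x\|^2>1+\delta'$.
In case (ii), the bound \eqref{eq.slack} gives
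\begin{equation*}
1-\delta'
\leq\|s\Phi x\|^2
\leq r^2\big(1+\tfrac{1}{2N^4}\big)\big(1+\delta-\tfrac{1}{N^4}\big)
\leq1+\delta'.
\end{equation*}
Hence $s\Phi$ is $(K,\delta')$-RIP if and only if $G$ has no $K$-clique.

\textit{Wide matrices.}
Following~\cite{KoiranZ:14}, we append a diagonal block that is known to be RIP, for which we use DeVore's construction~\cite{DeVore:07}.
Fix an integer $d\geq2$, and let $q$ be the least power of $4$ with $q\geq dN^3$.
For each polynomial over $\mathbb{F}_q$ of degree at most $d$, take the indicator vector of its graph in $\mathbb{F}_q^2$, divided by $\sqrt{q}$, as a column of a rational matrix $W$.
These columns are unit vectors with pairwise inner products in $[0,d/q]$, so every $K$-sparse $x$ satisfies
\begin{equation*}
\big|\|Wx\|^2-\|x\|^2\big|\leq\tfrac{d}{q}\|x\|_1^2\leq\tfrac{dK}{q}\|x\|^2\leq\delta\|x\|^2.
\end{equation*}
Squared norms add across diagonal blocks, so $\mathrm{diag}(\Phi,W)$ is $(K,\delta)$-RIP exactly when $\Phi$ is, and the same holds with $s\Phi$ and $\delta'$.
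This matrix can be built in polynomial time, and it has at most $2q^2$ rows and more than $q^{d+1}$ columns.

\begin{thebibliography}{00}

\bibitem{CandesT:05}
E.J. Cand\`{e}s, T. Tao,
Decoding by linear programming,
IEEE Trans. Inform. Theory 51 (2005) 4203--4215.

\bibitem{Candes:08}
E.J. Cand\`{e}s,
The restricted isometry property and its implications for compressed sensing,
C. R. Acad. Sci. Paris, Ser. I 346 (2008) 589--592.

\bibitem{BandeiraDMS:13}
A.S. Bandeira, E. Dobriban, D.G. Mixon, W.F. Sawin,
Certifying the restricted isometry property is hard,
IEEE Trans. Inform. Theory 59 (2013) 3448--3450.
Available online: arXiv:1204.1580

\bibitem{TillmannP:14}
A.M. Tillmann, M.E. Pfetsch,
The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing,
IEEE Trans. Inform. Theory 60 (2014) 1248--1259.
Available online: arXiv:1205.2081

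\bibitem{Khachiyan:95}
L. Khachiyan,
On the complexity of approximating extremal determinants in matrices,
J. Complexity 11 (1995) 138--153.

\bibitem{Karp:72}
R.M. Karp,
Reducibility among combinatorial problems,
in: Complexity of Computer Computations, Plenum, New York (1972) 85--103.

\bibitem{KoiranZ:11}
P. Koiran, A. Zouzias,
On the certification of the restricted isometry property,
Available online: arXiv:1103.4984

\bibitem{KoiranZ:14}
P. Koiran, A. Zouzias,
Hidden cliques and the certification of the restricted isometry property,
IEEE Trans. Inform. Theory 60 (2014) 4999--5006.
Available online: arXiv:1211.0665

\bibitem{MagdonIsmail:17}
M. Magdon-Ismail,
NP-hardness and inapproximability of sparse PCA,
Inform. Process. Lett. 126 (2017) 35--38.
Available online: arXiv:1502.05675

\bibitem{Weed:18}
J. Weed,
Approximately certifying the restricted isometry property is hard,
IEEE Trans. Inform. Theory 64 (2018) 5488--5497.
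Available online: arXiv:1704.00468

\bibitem{DeVore:07}
R. DeVore,
Deterministic constructions of compressed sensing matrices,
J. Complexity 23 (2007) 918--925.

\end{thebibliography}
\end{document}
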